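\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\RP{\mathbb{R}\mathrm{P}}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\zcl}{zcl}

\begin{document}

\title[Higher topological complexity of real flag manifolds]{The higher topological complexity of complete and semi-complete real flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{flag manifolds, topological complexity, zero-divisor cup-length, Gysin map.}

\begin{abstract}
We determine the $s$-th topological complexity of the manifold of complete flags in $\R^n$ for all $s>2\lceil\log_2 n\rceil$, provided that $n$ is not a proper multiple of $8$. The same formula holds for semi-complete flag manifolds in an explicit range of $s$. We also settle two questions of Gonz\'alez--Guti\'errez--Guti\'errez--Lara on motion planning in these manifolds.
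\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Topological complexity is a homotopy invariant introduced by Farber (\cite{Fa}) to study motion planning. It is the first member of a sequence $\TC_2,\TC_3,\dots$ defined by Rudyak (\cite{Ru}). These invariants are hard to compute for real homogeneous spaces. For instance, $\TC_2(\RP^m)$ is the immersion dimension of $\RP^m$ when $m\neq1,3,7$ (\cite{FTY}).

Our object is the semi-complete flag manifold $F(1^k,m)$ of $k$ mutually orthogonal lines in $\R^n$, where $n=k+m$. These manifolds interpolate between $\RP^{n-1}$ and the complete flag manifold $F_n=O(n)/O(1)^n$. Every closed connected manifold $X$ satisfies
\begin{equation}\label{eq:bounds}
\zcl_s(X)\le \TC_s(X)\le s\dim X,
\end{equation}
where $\zcl_s$ is the mod $2$ zero-divisor cup-length (\cite{Ru,BGRT}; the definitions are recalled in Section~\ref{sec:flag}). For $k=1$, the number $\zcl_s$ was studied in \cite{CGGGL} and computed in \cite{Da}. The study of general $k$ was begun by Gonz\'alez--Guti\'errez--Guti\'errez--Lara (\cite{GGGL}). Besides many estimates, they proved
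\begin{equation}\label{eq:GGGL}
\TC_s(F(1^k,2^e-k+1))=s\dim F(1^k,2^e-k+1)
\end{equation}
for $k\le 3\le s$ and $e\ge 1+\lfloor (k-1)/2\rfloor$. Later, Iwase--Miyata showed that $\TC_2(F_3)=6$ (\cite{IM}). Bounds for Grassmannians and generalized Milnor manifolds are given in \cite{Pa,BMS}. The following questions arise from \cite{GGGL}. The second is raised in a footnote of its introduction, and the third in its Remark~3.9, where the cases $k\le4$ are checked.
\begin{enumerate}
\item What is the exact value of $\TC_s(F(1^k,m))$ when $s$ is large?
\item Can the restriction $k\le3$ be removed from \eqref{eq:GGGL}?
\item Let $z_1,\dots,z_k$ be the standard zero-divisors of degree one for $F(1^k,2^e-1)$, where $2\le k\le 2^e+1$. Does $(z_1\cdots z_k)^{2^{e+1}-1}$ vanish?
\end{enumerate}

Throughout, $n\ge2$ and $2^\nu$ is the largest power of $2$ dividing $n$. We begin with the complete flag manifold.

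\begin{theorem}\label{thm:complete}
If $s>2\lceil\log_2n\rceil$, then
\[
\zcl_s(F_n)=s\binom n2-(2^\nu-1).
\]
If moreover $8\nmid n$ or $n=8$, then $\TC_s(F_n)$ is equal to this number.
\end{theorem}

The correction term $2^\nu-1$ turns out not to depend on $k$.

\begin{theorem}\label{thm:semi}
Let $F=F(1^k,m)$. If $s\ge 5\log_2k+80n/k$, then
\[
\zcl_s(F)=s\dim F-(2^\nu-1).
\]
If moreover $8\nmid n$ or $n=8$, then $\TC_s(F)$ is equal to this number.
\end{theorem}

This answers question (1) unless $n$ is a proper multiple of $8$. For such $n$ we only obtain $3\le s\dim F-\TC_s(F)\le 2^\nu-1$. In particular, $\TC_s(F)=s\dim F$ for large $s$ if and only if $n$ is odd. We do not claim that our ranges of $s$ are optimal, but a term of order $n/k$ is necessary in general (Remark~\ref{rem:range}).

Question (2) has a negative answer. The correct hypothesis is $k\le s$.

\begin{theorem}\label{thm:threshold}
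Let $F=F(1^k,2^e-k+1)$ with $e\ge1$ and $1\le k\le 2^e$, and let $s\ge3$.
\begin{enumerate}
\item If $k\le s$, then $\TC_s(F)=s\dim F$.
\item If $k>s$ and $2^e\ge2k^2$, then $\TC_s(F)<s\dim F$.
\end{enumerate}
\end{theorem}

Question (3) has an affirmative answer.

\begin{theorem}\label{thm:vanishing}
Let $e\ge1$ and $2\le k\le2^e+1$. Then $(z_1\cdots z_k)^{2^{e+1}-1}=0$ in $H^*(F(1^k,2^e-1);\F_2)^{\otimes2}$, and $\zcl_2(F(1^k,2^e-1))=k(2^{e+1}-1)-1$.
\end{theorem}

Section~\ref{sec:flag} reviews flag manifolds and proves the upper bounds. In Section~\ref{sec:Gysin} we use a Gysin map to express $\zcl_s$ by products of determinants in the cohomology of a single flag manifold. Section~\ref{sec:lemma} supplies a non-zero product of linear forms. We factor it into such determinants in Section~\ref{sec:main}, which proves Theorems~\ref{thm:complete} and \ref{thm:semi}. The last two sections prove Theorems~\ref{thm:threshold} and \ref{thm:vanishing}.

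\section{Real flag manifolds}\label{sec:flag}

Cohomology has coefficients in $\F_2$ unless others are displayed. Let $X$ be a closed connected manifold and $s\ge2$. Consider the fibration
\[
e_s\colon X^{[0,1]}\to X^s,\qquad \gamma\mapsto\big(\gamma(0),\gamma(\tfrac1{s-1}),\dots,\gamma(1)\big).
\]
The \textbf{$s$-th topological complexity} $\TC_s(X)$ is the least $q$ such that $X^s$ is covered by $q+1$ open sets over each of which $e_s$ has a section. A \textbf{zero-divisor} is an element of the kernel of the multiplication $H^*(X)^{\otimes s}\to H^*(X)$. The number $\zcl_s(X)$ is the largest number of zero-divisors whose product is non-zero.

Let $F=F(1^k,m)$ with $k\ge1$. We allow $m=0$, so that $F_n=F(1^n,0)$. It is convenient to index the lines by the $k$-element set
\[
J:=\{m,m+1,\dots,n-1\}.
\]
Thus a point of $F$ is a family $(L_j)_{j\in J}$, and
\[
d:=\dim F=\sum_{j\in J}j .
\]
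Let $x_j$ be the first Stiefel--Whitney class of the line bundle with fiber $L_j$. As $F$ is an iterated projective bundle, these classes generate $H:=H^*(F)$. We write $\int$ for evaluation on the fundamental class, and put $\Delta:=\prod_{i<j}(x_i+x_j)$.

\begin{lemma}\label{lem:cohomology}
\begin{enumerate}
\item We have $\int\prod_{j\in J}x_j^{a_j}=1$ if and only if $j\mapsto a_j$ is a permutation of $J$.
\item A polynomial $f$ vanishes in $H$ if and only if $f\Delta\in(x_j^n\mid j\in J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inner product defines a section of $\bigoplus_{i<j}L_i^*\otimes L_j^*$ over $(\RP^{n-1})^k$ with zero set $F$. It is transverse to the zero section, as one sees by moving $L_i$ in the direction of $L_j$. Hence $\int f$ is the coefficient of $\prod_jx_j^{n-1}$ in $f\Delta$. Expanding the Vandermonde determinant $\Delta$ gives (1). By Poincar\'e duality, $f=0$ in $H$ if and only if $\int fg=0$ for all polynomials $g$. This gives (2).
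\end{proof}

Let $x_{j,r}$ be the copy of $x_j$ in the $r$-th factor of $H^{\otimes s}$. The ideal $\mathfrak z$ of zero-divisors is generated by
\[
z_{j,r}:=x_{j,r}+x_{j,s}\qquad(j\in J,\ 1\le r<s).
\]
Therefore $\zcl_s(F)$ is the largest degree of a non-zero monomial in the $z_{j,r}$.

\begin{proposition}\label{prop:zclupper}
For all $s\ge2$, we have $\zcl_s(F)\le sd-(2^\nu-1)$.
\end{proposition}

\begin{proof}
Put $q=2^\nu$ and let $t$ be a variable with $t^q=0$. The substitution $x_j\mapsto x_j+t$ for all $j$ fixes $\Delta$. It also fixes each $x_j^n$, since $q\mid n$. By Lemma~\ref{lem:cohomology}(2), applying it to all factors defines a ring homomorphism
\[
\phi\colon H^{\otimes s}\to H^{\otimes s}[t]/(t^q)
\]
which fixes every $z_{j,r}$. Let $g$ be a non-zero monomial in the $z_{j,r}$, and let $x=x_{n-1,s}$. The coefficient of $t^{q-1}$ in $\phi(x^{q-1}g)=(x+t)^{q-1}g$ is $g$. Hence $x^{q-1}g\ne0$, and $\deg g+q-1\le sd$.
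\end{proof}

The next proof uses the known idea that a free group action lowers topological complexity (cf.\ \cite{Gr}).

\begin{proposition}\label{prop:TCupper}
Let $s\ge2$. If $\nu\le2$ or $n=8$, then $\TC_s(F)\le sd-(2^\nu-1)$. If $4\mid n$, then $\TC_s(F)\le sd-3$.
\end{proposition}

\begin{proof}
Let $G$ be the trivial group if $n$ is odd, $U(1)/\{\pm1\}$ if $\nu=1$, and $Sp(1)/\{\pm1\}$ if $4\mid n$. Its dimension is $0$, $1$, or $3$, respectively. Real, complex, or quaternionic scalar multiplication gives an action of $G$ on $F$. The action is free, because it is free on real lines. Thus $p\colon F^s\to Y:=F^s/G$ is a principal bundle over a closed smooth manifold.

Every point of $Y$ has a contractible neighborhood $B$ with a section $\sigma\colon B\to F^s$ of $p$. Since $e_s$ is a surjective fibration, $\sigma$ lifts to $\tilde\sigma\colon B\to F^{[0,1]}$. Then $g\sigma(y)\mapsto g\tilde\sigma(y)$ is a section of $e_s$ over $p^{-1}(B)$.

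Triangulate $Y$ so finely that every open vertex star of the barycentric subdivision lies in some such $B$. The stars of the barycenters of simplices of a fixed dimension are pairwise disjoint, so $e_s$ has a section over the preimage of their union. Hence $\TC_s(F)\le\dim Y=sd-\dim G$.

For $n=8$, identify $\R^8$ with the octonions. For a line $\ell$, left multiplication by a unit vector of $\ell$ is orthogonal. It induces a homeomorphism $g_\ell$ of $F$ which depends only on $\ell$. Let $Y\subset F^s$ be the submanifold on which the first flag satisfies $L_{n-1}=\R\cdot1$. Then $(\ell,y)\mapsto g_\ell y$ is a homeomorphism $\RP^7\times Y\to F^s$. The preceding argument, with $g_\ell$ in place of $g$, gives $\TC_s(F)\le\dim Y=sd-7$.
\end{proof}

\section{Gysin map}\label{sec:Gysin}

The projection $\pi\colon F^s\to F$ to the last factor has the Gysin map
\[
\pi_!\colon H^{\otimes s}\to H,\qquad f_1\otimes\dots\otimes f_s\mapsto\Big(\prod_{r<s}\int f_r\Big)f_s .
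\]
It lowers degrees by $(s-1)d$.

\begin{lemma}\label{lem:injective}
The map $\pi_!$ is injective on the annihilator of $\mathfrak z$.
\end{lemma}

\begin{proof}
Suppose that $g\ne0$ and $\mathfrak zg=0$. By Poincar\'e duality, there is an $h$ with $\int_{F^s}gh=1$. We have $h\equiv\pi^*h'$ modulo $\mathfrak z$ for some $h'\in H$. Thus $1=\int_{F^s}g\,\pi^*h'=\int\pi_!(g)h'$.
\end{proof}

By the \textbf{digit $b$} of a non-negative integer we mean the coefficient of $2^b$ in its binary expansion. We write $i\preceq j$ if each digit of $i$ is at most the corresponding digit of $j$. By Lucas's theorem, this means that $\binom ji$ is odd.

\begin{definition}
For $a=(a_j)_{j\in J}\in\Z_{\ge0}^J$, we set
\begin{equation}\label{eq:Da}
D_a:=\det\left(\binom{a_j}{i}x_j^{a_j-i}\right)_{i,j\in J}
=\sum_\sigma\prod_{j\in J}x_j^{a_j-\sigma(j)}\in H .
\end{equation}
The sum runs over the permutations $\sigma$ of $J$ with $\sigma(j)\preceq a_j$ for all $j$. Let $K\subset H$ be the linear span of the $D_a$. Let $K^t$ be the span of the products of $t$ elements of $K$, and let $\kappa_t$ be the largest degree in which $K^t$ is non-zero.
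\end{definition}

The space $K$ is stable under permutations of the variables. Taking $a_j=j$ for all $j$ shows that $1\in K$. Hence $K^t\subset K^{t+1}$.

\begin{proposition}\label{prop:formula}
For all $s\ge2$, we have $\zcl_s(F)=(s-1)d+\kappa_{s-1}$.
\end{proposition}

\begin{proof}
For $a^{(1)},\dots,a^{(s-1)}\in\Z_{\ge0}^J$, the binomial theorem and Lemma~\ref{lem:cohomology}(1) give
\begin{equation}\label{eq:push}
\pi_!\Big(\prod_{r<s}\prod_{j\in J}z_{j,r}^{a^{(r)}_j}\Big)=D_{a^{(1)}}\cdots D_{a^{(s-1)}} .
\end{equation}
If the right-hand side is non-zero, then so is the monomial on the left. This proves $\zcl_s(F)\ge(s-1)d+\kappa_{s-1}$. Conversely, a non-zero monomial in the $z_{j,r}$ of maximal degree is annihilated by $\mathfrak z$. Its image \eqref{eq:push} is non-zero by Lemma~\ref{lem:injective}, which gives the opposite inequality.
\end{proof}

Some of these determinants are products of linear forms.

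\begin{lemma}\label{lem:matching}
Let $b\ge0$, and let $R\subset J$ consist of integers whose digit $b$ is $0$. Then
\[
\prod_{j\in R}(x_j+x_{j+2^b})^{2^b}\in K,
\]
where we put $x_i=0$ for $i\ge n$.
\end{lemma}

\begin{proof}
Set $a_j=j+2^b$ for $j\in R$, and $a_j=j$ otherwise. Let $j^\circ$ be obtained from $j$ by setting its digit $b$ to $0$. If $\sigma$ occurs in \eqref{eq:Da}, then $\sigma(j)^\circ\le j^\circ$ for all $j$. Summing over $j$ shows that equality always holds. Hence $D_a$ is a product of contributions from the sets $\{j,j+2^b\}\cap J$ with $j=j^\circ$.

If $j\notin R$, only the identity contributes, and the factor is $1$. If $j\in R$ and $j+2^b\ge n$, the factor is $x_j^{2^b}$. If $j\in R$ and $j+2^b<n$, both permutations contribute, and the factor is $x_j^{2^b}+x_{j+2^b}^{2^b}$.
\end{proof}

Suppose that $j\in J$ has digit $b$ equal to $0$. We call $j$ \textbf{$b$-paired} if $j+2^b<n$, and \textbf{$b$-unpaired} otherwise. By symmetry, Lemma~\ref{lem:matching} has the following two consequences.
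\begin{enumerate}
\item[(I)] If there are at least $u$ elements which are $b$-paired, then $K$ contains every product of $u$ factors $(x_i+x_j)^{2^b}$ in disjoint pairs of variables.
\item[(II)] If there is also a $b$-unpaired element, then $K$ contains the product in (I) multiplied by $x_l^{2^b}$, for any variable $x_l$ not occurring in it. The case $u=0$ is allowed.
\end{enumerate}

\begin{lemma}\label{lem:unpaired}
There is a $b$-unpaired element if $b=\nu$, or if $b>\nu$ and $2^b\le k$.
\end{lemma}

\begin{proof}
For $b=\nu$ take $n-1$. In the second case, the $2^b$ integers $n-2^b,\dots,n-1$ belong to $J$. If all of them had digit $b$ equal to $1$, then $2^{b+1}$ would divide $n$.
\end{proof}

\section{A preliminary lemma on binary expansions}\label{sec:lemma}

Put $\lambda:=\lceil\log_2n\rceil$. For $0\le b<\lambda$, let $S_b$ be the set of elements of $J$ whose digit $b$ is $1$. Writing $S_b=\{j_1<\dots<j_c\}$, we define
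\[
Q_b:=(x_{j_1}+x_{j_2})(x_{j_2}+x_{j_3})\cdots(x_{j_{c-1}}+x_{j_c}),\qquad P_b:=Q_b\,x_{j_c}.
\]
If $S_b$ is empty, we put $P_b=Q_b=1$.

\begin{lemma}\label{lem:key}
The class
\[
\Theta:=\prod_{0\le b<\nu}Q_b^{2^b}\prod_{\nu\le b<\lambda}P_b^{2^b}\in H
\]
is non-zero of degree $d-(2^\nu-1)$.
\end{lemma}

\begin{proof}
For $b<\nu$, the largest element of $S_b$ is $n-1$. Therefore $x_{n-1}^{2^\nu-1}\Theta=\prod_bP_b^{2^b}$, and it suffices to prove $\int\prod_bP_b^{2^b}=1$.

The polynomial $P_b$ has degree $|S_b|$ and involves only the variables indexed by $S_b$. Its only square-free monomial is $\prod_{j\in S_b}x_j$. This has coefficient $1$, because $x_{j_1}$ must come from the first factor, then $x_{j_2}$ from the second, and so on.

In characteristic $2$, the product $\prod_bP_b^{2^b}$ is the sum of the terms $M=\prod_bM_b^{2^b}$, where $M_b$ runs over the monomials of $P_b$. Suppose that $\int M=1$. We show by induction on $b$ that each $M_b$ is square-free.

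Assume that $M_0,\dots,M_{b-1}$ are square-free. Then no carry reaches the digit $b$ of any exponent of $M$. Thus the digit $b$ of the exponent of $x_j$ in $M$ is the parity of the exponent of $x_j$ in $M_b$. By Lemma~\ref{lem:cohomology}(1), exactly $|S_b|$ of these digits are $1$. Since $\deg M_b=|S_b|$, the monomial $M_b$ is square-free.

Hence only the term with $M_b=\prod_{j\in S_b}x_j$ for all $b$ can contribute. This term is $\prod_{j\in J}x_j^j$, whose integral is $1$.
\end{proof}

\begin{example}
For $F_6$ we have $\nu=1$, $S_0=\{1,3,5\}$, $S_1=\{2,3\}$, and $S_2=\{4,5\}$. The class
\[
\Theta=(x_1+x_3)(x_3+x_5)\cdot(x_2+x_3)^2x_3^2\cdot(x_4+x_5)^4x_5^4
\]
has degree $14=\dim F_6-1$. Each of its six displayed factors lies in $K$ by (I) and (II).
\end{example}

\section{Main theorems}\label{sec:main}

Suppose that $\Theta\in K^{s-1}$. Then Proposition~\ref{prop:formula} and Lemma~\ref{lem:key} give
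\[
\zcl_s(F)\ge sd-(2^\nu-1).
\]
Equality holds by Proposition~\ref{prop:zclupper}. When $8\nmid n$ or $n=8$, the value of $\TC_s(F)$ follows from \eqref{eq:bounds} and Proposition~\ref{prop:TCupper}. For both theorems, it therefore remains to show that $\Theta\in K^{s-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Here $k=n$ and $J=\{0,\dots,n-1\}$. Let $b<\lambda$. For every $j\in S_b$, the element $j-2^b$ is $b$-paired, so there are $|S_b|$ such elements. If $b\ge\nu$, there is also a $b$-unpaired element by Lemma~\ref{lem:unpaired}, since $2^b<n$.

Divide the linear factors of $Q_b$ (if $b<\nu$) or of $P_b$ (if $b\ge\nu$) into two groups, according to the parity of their position. The factors in one group involve disjoint sets of variables. By (I) and (II), the $2^b$-th power of the product of each group lies in $K$. Hence $\Theta\in K^{2\lambda}\subset K^{s-1}$.
\end{proof}

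For a semi-complete flag manifold, there may be no $b$-paired elements when $b$ is large. We then use powers of the classes obtained from a smaller $b$.

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
Put $\beta:=\max\{0,\lfloor\log_2k\rfloor-2\}$. Then $2^\beta>k/8$ and $\beta<\lambda$. We first show that
\begin{equation}\label{eq:K4}
Q_b^{2^c}\in K^4\qquad\text{for all $b$ and all $c\le\beta$.}
\end{equation}

\noindent\textbf{Case (i):} Assume $k\le3$, so that $c=0$. Then $Q_b$ has at most two factors $x_i+x_j$. If $n$ is odd, they lie in $K$ because $n-1$ is $0$-unpaired and so every variable lies in $K$. If $n$ is even and $k\ge2$, they lie in $K$ because $n-2$ is $0$-paired.

\noindent\textbf{Case (ii):} Assume $k\ge4$, so that $2^c\le k/4$. Among any $\ell$ consecutive integers, at least $(\ell-2^c)/2$ have digit $c$ equal to $0$. Applying this to $m,\dots,n-2^c-1$, we find at least $(k-2^{c+1})/2\ge k/4$ elements which are $c$-paired. Divide the factors of $Q_b$ into four groups according to their position modulo $4$. Each group has at most $\lceil k/4\rceil$ factors, in disjoint pairs of variables. Now \eqref{eq:K4} follows from (I).

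\smallskip

Let $c=\min\{b,\beta\}$. By \eqref{eq:K4}, we have $Q_b^{2^b}\in K^{4\cdot2^{b-c}}$. If $b\ge\nu$, put $c'=\max\{\nu,c\}$, so that $c\le c'\le b$. Lemma~\ref{lem:unpaired} and (II) give $x_j^{2^{c'}}\in K$ for all $j$, and hence $x_j^{2^b}\in K^{2^{b-c}}$. Thus the factor of $\Theta$ indexed by $b$ lies in $K^{5\cdot2^{b-c}}$. We obtain $\Theta\in K^t$ with
\[
t=5\beta+5(2^{\lambda-\beta}-1)<5\log_2k+80n/k-5,
\]
where we used $2^\lambda<2n$ and $2^\beta>k/8$. Hence $t\le s-1$.
\end{proof}

\section{The case $n=2^e+1$}

To prove the second part of Theorem~\ref{thm:threshold}, we must pass from an upper bound for $\zcl_s$ to one for $\TC_s$. The argument below follows Costa--Farber and Cohen--Vandembroucq (\cite{CF,CV}), who treat $s=2$.

\begin{lemma}\label{lem:obstruction}
Let $m\ge2$. If $\zcl_s(F)<sd$, then $\TC_s(F)<sd$.
\end{lemma}

\begin{proof}
Put $N=sd\ge4$. Let $I$ be the local system on $F^s$ formed by the reduced integral $0$-th homology groups of the fibers of $e_s$. Let $v\in H^1(F^s;I)$ be the primary homological obstruction to a section. By Schwarz's obstruction theory (\cite{Sc}; see also \cite[Theorem~7]{CF}), we have $\TC_s(F)<N$ if and only if $v^N=0$ in $H^N(F^s;I^{\otimes N})$.

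The Stiefel manifold of $k$-frames in $\R^n$ is simply connected for $m\ge2$. Hence $\pi_1(F)=(\Z/2)^k$. Let $\Gamma$ be the quotient of $\pi_1(F)^s$ by the diagonal subgroup. The path components of the fibers of $e_s$ form the regular covering of $F^s$ with group $\Gamma$. Consequently $I$ and $v$ are pulled back along its classifying map $f\colon F^s\to B\Gamma$, say $v=f^*v_0$.

The ring $H^*(B\Gamma)$ is generated by classes of degree one, and these pull back to zero-divisors. Thus the hypothesis implies that $f_*$ kills the mod $2$ fundamental class of $F^s$. Let $w$ be the orientation character of $F^s$. By Poincar\'e duality, we must show that
\[
v^N\cap[F^s]=0\qquad\text{in }H_0(F^s;I^{\otimes N}\otimes\Z^w).
\]

\noindent\textbf{Case (i):} Assume that $w$ factors through $\Gamma$. Then $f_*$ is an isomorphism on this $H_0$, and it sends our class to $v_0^N\cap f_*[F^s]$. The group $H_N(\Gamma;\Z^w)$ is killed by $2$. For trivial $w$ this follows from the K\"unneth formula, and otherwise it holds because a central element acts as $-1$. So this group injects into $H_N(\Gamma;\F_2)$, and $f_*[F^s]=0$.

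\noindent\textbf{Case (ii):} Assume that $w$ does not factor through $\Gamma$. Then some element of the diagonal subgroup acts as $-1$ on $I^{\otimes N}\otimes\Z^w$. Hence reduction modulo $2$, followed by $f_*$, identifies this $H_0$ with $H_0(\Gamma;I^{\otimes N}\otimes\F_2)$. Our class becomes the cap product of $v_0^N$ with the image of the mod $2$ fundamental class, which is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Put $q=2^e$, so that $J=\{m,\dots,q\}$.

(1) By Proposition~\ref{prop:formula} and \eqref{eq:bounds}, it suffices to show that $\prod_{j\in J}x_j^j\in K^{s-1}$.

Let $0\le\tau<q$. Take $a_q=q+\tau$, and $a_j=j$ for $j<q$. A permutation in \eqref{eq:Da} fixes $m,m+1,\dots,q-1$ in turn, so $D_a=x_q^\tau$. If $k\ge2$ and $\tau\le q-2$, we may further replace $a_{q-1}$ by $2q-1$. A permutation in \eqref{eq:Da} still fixes every $j\le q-2$. It also fixes $q$, because $q-1\not\preceq q+\tau$. In this case $D_a=x_{q-1}^qx_q^\tau$. By symmetry,
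\[
x_i^\tau\in K\quad(\tau<q),\qquad x_i^qx_j^\tau\in K\quad(i\ne j,\ \tau\le q-2).
\]
For $k\ge3$, this gives
\[
\prod_{j\in J}x_j^j=\big(x_q^qx_{q-2}^{q-2}\big)\prod_{j\ne q,\,q-2}x_j^j\in K^{k-1}\subset K^{s-1}.
\]
For $k=2$ and $k=1$, we use $x_q^q\cdot x_{q-1}^{q-1}\in K^2$ and $x_q\cdot x_q^{q-1}\in K^2$, respectively.

(2) Choose $r$ with $k\le2^r<2k$. Every $j\in J\setminus\{q\}$ satisfies $q-2^r\le j<q$, so its digits $r,\dots,e-1$ are all $1$. In \eqref{eq:Da}, the integers $a_j-\sigma(j)$ and $\sigma(j)$ have no digit $1$ in common. Hence, in each monomial of $D_a$, at most one exponent has residue modulo $q$ greater than or equal to $2^r$.

Now consider a monomial in a product of $s-1\le k-2$ determinants. At least two of its exponents have residue modulo $q$ at most
\[
(k-2)(2^r-1)<2k^2-k<m .
\]
But $q$ is the only element of $J$ whose residue is less than $m$. By Lemma~\ref{lem:cohomology}(1), the monomial has integral $0$. Thus $\kappa_{s-1}<d$, and $\zcl_s(F)<sd$ by Proposition~\ref{prop:formula}. Lemma~\ref{lem:obstruction} gives the assertion.
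\end{proof}

\begin{remark}\label{rem:range}
Let $k=1$ and $n=2^e-1\ge3$. Then $K$ is spanned by $1$ and $x_{n-1}$, so $\kappa_t=\min\{t,n-1\}$. By Proposition~\ref{prop:formula} and Lemma~\ref{lem:obstruction}, both formulas of Theorem~\ref{thm:semi} fail for every $s<n$.
\end{remark}

\section{A vanishing product of zero-divisors}

Finally, let $s=2$. The standard zero-divisors in Theorem~\ref{thm:vanishing} are the $k$ classes $z_{j,1}$ with $j\in J$.

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Put $q=2^e$ and $g=\prod_{j\in J}z_{j,1}^{2q-1}$. Since $n=q-1+k\le2q$, we have $z_{j,1}^{2q}=x_{j,1}^{2q}+x_{j,2}^{2q}=0$ for all $j$. Hence $\mathfrak zg=0$. By Lemma~\ref{lem:injective}, it suffices to prove $\pi_!(g)=0$.

Every $j\in J$ satisfies $j\preceq2q-1$. Thus \eqref{eq:push} gives
\[
\pi_!(g)=\det\big(x_j^{2q-1-i}\big)_{i,j\in J}=\Delta\prod_{j\in J}x_j^{q-k+1}.
\]
In characteristic $2$, the exponents of each monomial of $\Delta^2$ are a permutation of $0,2,\dots,2(k-1)$. So each monomial of $\Delta^2\prod_jx_j^{q-k+1}$ has an exponent equal to
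\[
2(k-1)+(q-k+1)=n .
\]
Lemma~\ref{lem:cohomology}(2) gives $\pi_!(g)=0$, and hence $g=0$.

Every other monomial of degree $k(2q-1)$ in the $z_{j,1}$ is divisible by some $z_{j,1}^{2q}$. Therefore $\zcl_2(F)\le k(2q-1)-1$. Equality follows from \cite[Proposition~3.6]{GGGL}, which states that $(z_1\cdots z_{k-1})^{2q-1}z_k^{2q-2}\ne0$ in $H^*(F(1^k,q-1))^{\otimes2}$ for $k\ge2$ and $e\ge1$.
\end{proof}

\end{document}
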